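\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\tr}{{\rm Tr}\,}

\begin{document}

\begin{center}
{\bf\LARGE A parametrically light emergent Higgs\\[2mm] from three or more sites}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\begin{abstract}
{\normalsize
Higgs fields can arise as magnetic degrees of freedom of QCD in a
deconstructed extra dimension. In the known two-site model they are lighter
than the other resonances only by a numerical factor, and their potential
cannot be calculated. We analyze the model with any number $N$ of sites. Its
magnetic dual is an $SU(2)\times SU(4)\times\cdots\times SU(2N-2)$ gauge
theory with $N-1$ pairs of Higgs doublets. For every $N\geq 3$, but not for
$N=2$, exactly one pair becomes free in the infrared. Its mass is then
suppressed relative to the $\rho$ meson-like resonances by a power law, with
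an exponent that we obtain in closed form. The top Yukawa coupling has no such
suppression. The hierarchy makes the soft masses calculable, and we show that
positive stop masses drive electroweak symmetry breaking.}
\end{abstract}

\section{Introduction}

A pair of third generation quarks has the quantum numbers of the Higgs field,
and QCD becomes strong at short distances if it propagates in an extra
dimension. The Higgs field may therefore be a bound state formed by QCD
itself~\cite{Dobrescu,ACDH}. Kitano and Nakai~\cite{KN} gave this idea a
renormalizable form. They coupled the top and bottom superfields to an
${\cal N}=1$ deformation of the deconstructed (2,0) theory~\cite{ACKKM}, kept
two lattice sites, and found the Higgs doublets among the mesons of the
Seiberg dual.

Two problems remain in that work. The first is the restriction to two sites.
It was suggested there that a longer lattice should give a tower of Higgs
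fields and $SU(2)$ gauge fields, but the dual theory was not derived. The
second is the absence of a small parameter. The Higgs fields interact at the
two-site fixed point, so the ratio of their mass $\mu$ to the resonance scale
$\Lambda'$ is a fixed number, estimated to be $0.1$--$0.2$ for the lightest
doublet. The Higgs potential was estimated by naive dimensional analysis, and
the existence of a suitable minimum was assumed.

Related models share the second problem. The vacuum of the super topcolor
model is calculable for $N_f\gg10$, whereas the model has
$N_f=5$~\cite{FKY}. Supersymmetric Nambu--Jona-Lasinio (NJL) models require a
four-superfield coupling far larger than the inverse square of their
cut-off~\cite{SNJL,CLB}. In the recent general framework of Ref.~\cite{AGRS},
light doublets are a hypothesis about an unspecified conformal sector.
Explicit theories with light composite doublets do
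exist~\cite{Fat,Craig,Csaki,CRT}, but they contain electroweak constituents
introduced for that purpose. We do not know of an earlier model in which a
latticized QCD with the third generation quarks produces a parametrically
light Higgs multiplet.

In this paper we show that solving the first problem also solves the second.
We derive the magnetic dual for all $N$, and find that one pair of doublets
becomes free as soon as $N\geq3$. If $\Lambda$ is the dynamical scale of the
first site, its mass obeys
\begin{equation}
 \frac{\mu}{\Lambda'}\propto\left(\frac{\Lambda'}{\Lambda}\right)^{3\Delta-2},
 \qquad
 3\Delta=\frac{6(k-2)+\sqrt{36k^2-68k+49}}{4k-5},\qquad k\equiv N-1 ,
 \label{eq:main}
\end{equation}
for $\Lambda'\ll\Lambda$. The exponent is $0.52$ for three sites and tends to
one for a long lattice. Supersymmetry (SUSY) breaking of order $\mu$ is then a
small perturbation of the strong dynamics. We calculate its effect and find an
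electroweak breaking vacuum whose existence does not depend on the values of
the unknown strong interaction coefficients.

Our tools are Seiberg duality~\cite{Seiberg}, holomorphy and
$a$-maximization~\cite{IW}. As usual with these tools, we assume that the
theory flows to the fixed point selected by $a$-maximization, with no
accidental symmetries except those required by unitarity. We treat the free
fields as in Refs.~\cite{KPS,BIWW,BG} and the soft terms as in
Refs.~\cite{AR,LR}; the latter method was applied to composite Higgs models in
Refs.~\cite{FKY,CRT}. Dualizing a quiver node by node is also an established
technique~\cite{Bottini,BCPS}, and similar ${\cal N}=1$ linear quivers arise
from M5-branes~\cite{BB,ABMS}.

\section{The $N$-site Standard Model}

\begin{table}[t]
\renewcommand{\arraystretch}{1.3}
\begin{center}
\begin{tabular}{l|c|c}
 & color & $SU(2)_L\times U(1)_Y$\\ \hline
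$Q_i$ \ $(1\leq i\leq k)$ & $(3_i,\bar 3_{i+1})$ & $1_0$\\
$\bar Q_i$ \ $(1\leq i\leq k)$ & $(\bar 3_i,3_{i+1})$ & $1_0$\\
$\Phi_i$ \ $(2\leq i\leq N)$ & $1+8_i$ & $1_0$\\ \hline
$q_1$ & $3_1$ & $2_{1/6}$\\
$u_1=(t_1^c,b_1^c)$ & $\bar 3_1$ & $1_{-2/3}+1_{1/3}$
\end{tabular}
\caption{The $N$-site model below the masses of the vector-like quarks.
\label{tab:model}}
\end{center}
\end{table}

The color group is $SU(3)_1\times\cdots\times SU(3)_N$, and the fields are
listed in Table~\ref{tab:model}. We regard $Q_i$, $\bar Q_i$ and $\Phi_i$ as
$3\times3$ matrices, $q_1$ as a $3\times2$ matrix and $u_1$ as a $2\times3$
matrix. With the Yukawa couplings absorbed into the fields, the superpotential
is
\begin{equation}
 W=\sum_{i=1}^{k}\tr\Phi_{i+1}
 \left(\bar Q_iQ_i-v_i^2-Q_{i+1}\bar Q_{i+1}+v_{i+1}^2\right),
 \label{eq:W}
\end{equation}
where $Q_N=\bar Q_N=0$ and $v_N=0$. The other $v_i$ are non-zero and of a
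common size $v$. The links acquire vacuum expectation values (VEVs)
$Q_i=\bar Q_i=v_i{\bf 1}$, which leave the diagonal $SU(3)$ unbroken. We also
weakly gauge the baryon numbers of sites $1,\dots,k$, so that the $k$
Goldstone multiplets are eaten. The classical low energy theory has no Higgs
fields.

As in Ref.~\cite{KN}, the quarks may propagate along the lattice through
vector-like pairs at the other sites, with
\begin{equation}
 \Delta W=\sum_{i=1}^k\tr\left[\bar q_{i+1}(\bar Q_iq_i-m_{i+1}q_{i+1})
 +(u_iQ_i-m'_{i+1}u_{i+1})\bar u_{i+1}\right].
 \label{eq:hop}
\end{equation}
We take the masses to be much larger than $\Lambda$. Integrating out the
pairs generates no superpotential and leaves Eq.~\eqref{eq:W}. For $N=2$ this
is the model of Ref.~\cite{KN} with mixing parameters
$\epsilon_q=\epsilon_t=\epsilon_b=1$. We return to the bottom quark mass in
Section~\ref{sec:pheno}.

The leptons and the light quarks live at the last site, whose gauge coupling
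is small. Throughout, we neglect loops of $SU(3)_N$, of the electroweak group
and of the gauged baryon numbers. The strong sector consists of sites
$1,\dots,k$. It has a global symmetry $SU(2)_L\times SU(2)_R$ and a charge
conjugation that exchanges $q_1\leftrightarrow u_1^T$ and
$Q_i\leftrightarrow\bar Q_i^T$. It also has an anomaly free $R$ symmetry,
\begin{equation}
 R_0(q_1)=R_0(u_1)=1,\qquad R_0(Q_i)=R_0(\bar Q_i)=0,\qquad R_0(\Phi_i)=2 .
 \label{eq:R0}
\end{equation}
The first site has five flavors and a one-loop beta function coefficient
equal to four. The coefficients of sites $2,\dots,k$ vanish. We study the
limit $v/\Lambda\to0$ with $N$, the ratios $v_i/v$ and the dimensionless UV
couplings held fixed.

\section{IR physics -- the magnetic quiver}
\label{sec:dual}

Seiberg duality replaces an $SU(n)$ factor with $N_f\geq n+2$ flavors by an
$SU(N_f-n)$ factor with $N_f$ dual flavors. The mesons become elementary
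fields, and each couples to the corresponding bilinear of dual
quarks~\cite{Seiberg}. For $N_f\geq3n$ this is the usual duality read from the
magnetic to the electric side. We apply it to sites $1,2,\dots$ in turn, and
absorb the matching scales into the fields.

After $j$ steps, $1\leq j\leq k$, the first $j$ color groups are replaced by
\begin{equation}
 SU(2)\times SU(4)\times\cdots\times SU(2j).
\end{equation}
For $i<j$ there are links $P_i$, $\bar P_i$, with $P_i$ a $2i\times(2i+2)$
matrix, and a $2i\times2i$ matrix $\phi_i$. The last factor has dual quarks
$f$ $(2\times2j)$ and $f'$ $(3\times2j)$ and their conjugates $\bar f$,
$\bar f'$. The remaining new fields are the quarks $q_{j+1}$, $u_{j+1}$ and
$j$ Higgs bidoublets $H_1,\dots,H_j$, defined by
\begin{equation}
 q_{l+1}=\bar Q_lq_l,\qquad u_{l+1}=u_lQ_l,\qquad H_l=u_lq_l .
\end{equation}
With the notation
\begin{equation}
 X_1=v_1^2,\qquad X_{i+1}=v_{i+1}^2-\bar P_iP_i,\qquad
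 p_{lj}(z)=\prod_{i=l+1}^{j}(v_i^2-z),
\end{equation}
the superpotential is
\begin{align}
 W_j={}&\sum_{i<j}\tr\phi_i\left(P_i\bar P_i+X_i-v_{i+1}^2\right)
 +\sum_{l\leq j}\tr\left[H_l\,f\,p_{lj}(X_j)\,\bar f\right]\nonumber\\
 &+\tr\left[q_{j+1}f\bar f'\right]+\tr\left[u_{j+1}f'\bar f\right]
 +\tr\left[f'X_j\bar f'\right]\nonumber\\
 &+\tr\left[f'\bar f'\left(Q_{j+1}\bar Q_{j+1}-v_{j+1}^2\right)\right]+W_{>j},
 \label{eq:Wj}
\end{align}
where $W_{>j}$ denotes the terms with $i>j$ in Eq.~\eqref{eq:W}.

We derive this by induction. Dualizing the first site gives $SU(2)$. The
meson $\bar Q_1Q_1$ becomes massive together with $\Phi_2$, whose equation of
motion replaces it by $v_1^2+Q_2\bar Q_2-v_2^2$. The result is $W_1$.

Now suppose that Eq.~\eqref{eq:Wj} holds for some $j<k$. Site $j+1$ has no
adjoint field and has $2+2j+3$ flavors, so its dual is $SU(2j+2)$. The mesons
are
\begin{equation}
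 {\cal M}=\begin{pmatrix}u_{j+1}\\ \bar f'\\ \bar Q_{j+1}\end{pmatrix}
 \begin{pmatrix}q_{j+1}&f'&Q_{j+1}\end{pmatrix}
 =\begin{pmatrix}H_{j+1}&Y&u_{j+2}\\ \bar Y&\phi_j&U\\
 q_{j+2}&\bar U&M\end{pmatrix},
\end{equation}
and their coupling to the new dual quarks is
\begin{equation}
 \tr\left[{\cal M}\begin{pmatrix}g\\P_j\\g'\end{pmatrix}
 \begin{pmatrix}\bar g&\bar P_j&\bar g'\end{pmatrix}\right].
\end{equation}
The terms with $\phi_j$ add up to the $i=j$ term of the first sum in
Eq.~\eqref{eq:Wj}. The terms with $Y$, $\bar Y$, $U$ and $\bar U$ are
\begin{equation}
 \tr Y(\bar f+P_j\bar g)+\tr\bar Y(f+g\bar P_j)
 +\tr U\bar U+\tr Ug'\bar P_j+\tr\bar UP_j\bar g' .
\end{equation}
Integrating out the massive fields sets $f=-g\bar P_j$ and
$\bar f=-P_j\bar g$, and leaves $-\tr g'\bar P_jP_j\bar g'$. The field
$\Phi_{j+2}$ sets $M=v_{j+1}^2+Q_{j+2}\bar Q_{j+2}-v_{j+2}^2$. Together these
give the last two lines of $W_{j+1}$, with $g,g'$ in place of $f,f'$.

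The Higgs couplings have become
$\tr[H_l\,g\bar P_j\,p_{lj}(X_j)P_j\bar g]$. Here we may replace $X_j$ by
$v_{j+1}^2-P_j\bar P_j$. Every term in the difference contains the
coefficient of $\phi_j$ as a factor, so a shift of $\phi_j$ removes it. The
identity
\begin{equation}
 \bar P_j\,p_{lj}(v_{j+1}^2-P_j\bar P_j)\,P_j
 =(v_{j+1}^2-X_{j+1})\,p_{lj}(X_{j+1})=p_{l,j+1}(X_{j+1})
\end{equation}
completes the induction. The full magnetic theory is the case $j=k$, for
which the last line of Eq.~\eqref{eq:Wj} is absent. Its Higgs couplings
resemble those of Kutasov--Schwimmer duality~\cite{KS}, with the composite
$X_k$ in the role of the adjoint field.

The tower anticipated in Ref.~\cite{KN} can be seen when the $v_i^2$ are all
different. The $\phi_i$ equation reads $P_i\bar P_i=v_{i+1}^2-X_i$. If this
matrix is invertible, $\bar P_iP_i$ is similar to its direct sum with a
$2\times2$ zero block. By induction, $X_k$ is diagonalizable with eigenvalues
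$v_1^2,\dots,v_k^2$, each occurring twice. The magnetic group is thus broken
to $SU(2)^k$. In the $\alpha$th factor, $f'_\alpha$ has mass $v_\alpha^2$.
Integrating it out gives
\begin{equation}
 W=\sum_{\alpha=1}^k\tr H'_\alpha
 \left[\sum_{l=1}^kp_{lk}(v_\alpha^2)H_l-\frac{u_Nq_N}{v_\alpha^2}\right],
 \qquad H'_\alpha=f_\alpha\bar f_\alpha .
 \label{eq:tower}
\end{equation}
Each $SU(2)$ now has two flavors. It confines with
$\det H'_\alpha-S_\alpha\bar S_\alpha$ equal to a non-zero
constant~\cite{Seiberg2}, and near $H'_\alpha=0$ the baryons $S_\alpha$,
$\bar S_\alpha$ solve this constraint. We obtain $k$ copies of the Higgs
sector of the two-site model, coupled to one set of quarks.

Equation~\eqref{eq:tower} also tests the duality. The polynomials $p_{lk}$
with $l\geq2$ span all polynomials of degree at most $k-2$. The equations of
motion of $H_2,\dots,H_k$ therefore have the general solution
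$H'_\alpha=H'/\prod_{i\neq\alpha}(v_i^2-v_\alpha^2)$. Using the partial
fraction expansion of $\prod_{i\leq k}(v_i^2-z)^{-1}$ at $z=0$, we find
\begin{equation}
 W=\tr H'(H-uq),\qquad H\equiv H_1,\quad
 q\equiv\frac{q_N}{v_1\cdots v_k},\quad u\equiv\frac{u_N}{v_1\cdots v_k}.
 \label{eq:Wlow}
\end{equation}
All poles at $v_i^2=v_\alpha^2$ have canceled. The $H'$ equation gives $H=uq$,
which is what $H=u_1q_1$ becomes when the link VEVs are inserted in the
electric theory.

The superpotential does not tell us which of these fields are light. For that
we need their scaling dimensions.

\section{The fixed point and a free Higgs field}
\label{sec:fixed}

In this section we set $v=0$. The superconformal $R$ symmetry is the local
maximum, among anomaly free $R$ symmetries, of
\begin{equation}
 a=\sum_{\rm chiral\ fields}\chi(R),\qquad \chi(R)=3(R-1)^3-(R-1),
\end{equation}
where we have dropped a constant and an overall factor~\cite{IW}. A gauge
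invariant chiral scalar operator has dimension $D=3R/2\geq1$, with equality
only for a free field.

Charge conjugation prevents the baryon numbers from mixing with $R$. The
couplings of the octets then force all links to have the same dimension
$\Delta$. The anomalies of sites $2,\dots,k$ cancel for any $\Delta$, and the
first site requires $3+2(R(q_1)-1)+3(R(Q_1)-1)=0$. Hence
\begin{equation}
 D(\Phi_i)=3-2\Delta,\qquad D(q_1)=D(u_1)=\tfrac32(1-\Delta),\qquad
 D(H_l)=3-3\Delta+2(l-1)\Delta .
 \label{eq:dims}
\end{equation}
The value for $H=H_1$ violates unitarity if $\Delta>2/3$.

To treat this case, consider the dual theory with $j=1$. There $H$ is an
elementary field, and its only coupling is $\tr HH'$ with $H'=f\bar f$. Let
${\cal T}_N$ be the theory obtained by deleting $H$. It has a simple electric
description: it is the original model with an elementary bidoublet $H'$ and
the coupling $-\tr H'u_1q_1$. Indeed, on dualizing the first site of that
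theory, $H'$ and the meson $u_1q_1$ become massive, with $H'=f\bar f$ and
$u_1q_1=0$. Our model is therefore ${\cal T}_N$ coupled to a field $H$ through
\begin{equation}
 W\ni\tr HH',\qquad D(H')=3\Delta .
 \label{eq:portal}
\end{equation}
This coupling is irrelevant precisely when ${\cal T}_N$ has $\Delta>2/3$.

We can treat both candidate fixed points at once. Let $\sigma=0$ refer to the
one with an interacting $H$, and $\sigma=1$ to ${\cal T}_N$. Then
\begin{equation}
 a=12\chi(1-\Delta)
 +9k\left[2\chi\!\left(\tfrac23\Delta\right)
 +\chi\!\left(2-\tfrac43\Delta\right)\right]+4\sigma\chi(2\Delta),
\end{equation}
and
\begin{equation}
 F(\Delta)\equiv\frac14\frac{da}{d\Delta}
 =3-27\Delta^2+36k\Delta(1-\Delta)+8\sigma(3\Delta-1)(3\Delta-2).
\end{equation}
Since $a$ is cubic, it has at most one local maximum. Its location follows
from
\begin{equation}
 F(1/3)=8k>0,\qquad F(2/3)=8k-9,\qquad F(1)=16\sigma-24<0 .
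 \label{eq:signs}
\end{equation}

For $k=1$, both candidates have $1/3<\Delta<2/3$. The coupling in
Eq.~\eqref{eq:portal} is relevant, and the model reaches the $\sigma=0$ fixed
point, with $\Delta=(6+\sqrt{57})/21$ and $D(H)=1.06$. (For $\epsilon_b\ll1$,
Ref.~\cite{KN} found $1.03$ and $1.13$ for the two doublets.)

For every $k\geq2$, both candidates have
\begin{equation}
 \tfrac23<\Delta<1 .
 \label{eq:range}
\end{equation}
The $\sigma=0$ candidate then violates unitarity. The $\sigma=1$ candidate is
stable against the coupling in Eq.~\eqref{eq:portal}, so $H$ is free. The
condition $F=0$ becomes
\begin{equation}
 9(4k-5)\Delta^2-36(k-2)\Delta-19=0,
\end{equation}
and its positive root is the one in Eq.~\eqref{eq:main}. Some values are
listed in Table~\ref{tab:dims}. The mechanism is simple. The ${\cal N}=2$ part
of the lattice pulls the link dimension toward its free value, with
$1-\Delta\simeq2/(9k)$ at large $k$. The anomaly condition at the first site
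then pushes the quark dimension down. The threshold is $k=9/8$, which the
two-site model narrowly misses.

\begin{table}[t]
\renewcommand{\arraystretch}{1.3}
\begin{center}
\begin{tabular}{c|cccc}
$N$ & 3 & 4 & 5 & $\to\infty$\\ \hline
$\Delta$ & $\sqrt{19/27}$ & $19/21$ & $0.933$ & 1\\
$D(H')=3\Delta$ & $2.517$ & $2.714$ & $2.799$ & 3\\
$\eta=1/\Delta-1$ & $0.192$ & $0.105$ & $0.072$ & 0
\end{tabular}
\caption{The fixed points with a free Higgs bidoublet. The mass hierarchy has
exponent $D(H')-2$, and $\eta$ determines the soft masses.\label{tab:dims}}
\end{center}
\end{table}

We must check that no other chiral operator reaches the unitarity bound for
$k\geq2$. By Eq.~\eqref{eq:range}, every field in the electric description of
${\cal T}_N$ has positive dimension. An operator containing $\Phi_i$, $H'$, a
field strength or at least two links has $D>1$. An operator with exactly one
link is not gauge invariant, because each link ends on at least one of the
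sites $2,\dots,k$, where only links carry triality. The remaining operators
are made of $q_1$ and $u_1$ alone. Two flavors of $SU(3)$ cannot form a chiral
baryon, so these are polynomials in $u_1q_1$, which vanishes by the $H'$
equation. Thus $H$ is the only field that decouples. In particular, the rest
of the Higgs tower has $D(H_l)\geq3-\Delta>2$.

As a test of the assumption stated in the Introduction, we verify that
${\cal T}_N$ can be reached by switching on couplings one at a time, none of
them irrelevant. Start from $SU(3)$ with five flavors, whose mesons have
dimension $6/5$. The coupling to $\Phi_2$ is relevant. It leads to the
two-site fixed point, where $D(H)=1.06$, so the coupling to $H'$ is also
relevant. This gives ${\cal T}_2$. Three steps lead from ${\cal T}_N$ to
${\cal T}_{N+1}$.

First, add free links $Q_N$, $\bar Q_N$ and gauge $SU(3)_N$. Its beta function
coefficient is $3\,\tr RT^aT^a=6(1-\Delta)>0$ (no sum on $a$), so the coupling
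grows in the IR. At the new fixed point, anomaly cancellation gives the new
links the same dimension as the old ones, and $F$ is replaced by
$F+3\chi'(2\Delta/3)$. The added term is positive for $\Delta<1$ and vanishes
at $\Delta=1$. The maximum therefore moves up but stays below one. Second,
couple a free $\Phi_{N+1}$ to $\bar Q_NQ_N$. This operator has dimension
$1+2\Delta<3$ and is relevant. Third, add $\tr\Phi_NQ_N\bar Q_N$. Its singlet
part is absorbed by a shift of $\Phi_{N+1}$. The octet part is marginal and
neutral under all flavor $U(1)$'s, and its coefficient is a unit matrix in the
$SU(3)\times SU(3)$ flavor indices of the new links. Its moment map vanishes,
which is the criterion of Ref.~\cite{Green} for exact marginality.

\section{The mass hierarchy}
\label{sec:hier}

We now take $N\geq3$ and restore $v$. Since $H$ couples weakly, we first find
the massless fields of ${\cal T}_N$.

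For $v\gg\Lambda$ the electric description of ${\cal T}_N$ is weakly coupled.
Of the $18k$ components of the links, $9k$ are eaten and $9k$ pair up with the
$\Phi_i$. The massless chiral fields are $q$, $u$ and $H'$. By holomorphy, the
vacuum can be singular only at isolated points of the complex $v^2$
plane~\cite{IS}. The phase of $v^2$ can be rotated away by the anomaly free
symmetry that we varied in Section~\ref{sec:fixed}, so a singular point with
$v\neq0$ would belong to a singular circle. There is therefore none, and the
massless fields are the same for $v\ll\Lambda$. The symmetry in
Eq.~\eqref{eq:R0} has $R_0(H')=0$ and requires the superpotential of these
fields to be linear in $uq$. Its renormalizable part is the Yukawa coupling.
On adding $H$ we recover Eq.~\eqref{eq:Wlow}, which was derived independently
from the magnetic quiver. The present argument also covers the uniform
lattice, $v_i=v$.

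The kinetic terms follow from scaling. An operator ${\cal O}$ of canonical
dimension $d$ and IR dimension $D$ flows to a constant times
$\Lambda^{d-D}\hat{\cal O}$, where $\hat{\cal O}$ is normalized in the
conformal theory. The deformation $v^2\tr\Phi$ thus introduces a single scale
$\Lambda'$, given by $\Lambda'^{2\Delta}=|v|^2\Lambda^{2\Delta-2}$, or
\begin{equation}
 \Lambda'=\Lambda\left(\frac{|v|}{\Lambda}\right)^{1+\eta},\qquad
 \eta\equiv\frac1\Delta-1,\qquad 0<\eta<\frac12 .
 \label{eq:Lp}
\end{equation}
All massive states of ${\cal T}_N$ have masses proportional to $\Lambda'$.
This includes the $\rho$ meson-like resonances and the rest of the Higgs
tower.

If $\hat{\cal O}$ creates a massless particle, it reduces at low energy to a
constant times $\Lambda'^{D-1}$ times a canonical field. We apply this to
$H'$, which has $d=1$ and $D=3\Delta$, and to $q_N$ and $u_N$, which have
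$d=k+1$ and $D=\frac32(1-\Delta)+k\Delta$. The free field $H$ has $d=2$ and
$D=1$. In the variables of Eq.~\eqref{eq:Wlow} the result is
\begin{equation}
 K=c_H\frac{|H|^2}{\Lambda^2}+c'\,\frac{|H'|^2}{\zeta^2}
 +c_q\,\zeta\left(|q|^2+|u|^2\right),\qquad
 \zeta\equiv\left(\frac{\Lambda'}{\Lambda}\right)^{3\Delta-1}
 =\left(\frac{|v|}{\Lambda}\right)^{2-\eta}.
 \label{eq:K}
\end{equation}
The positive constants $c_H$, $c'$ and $c_q$ are not calculable, but they have
finite limits as $v/\Lambda\to0$.

We name the doublets as in Ref.~\cite{KN}, with $H_d\sim q_1t_1^c$ and
$H_u\sim q_1b_1^c$. For canonically normalized fields,
\begin{equation}
 W=\mu\left(H_dH_u'+H_uH_d'\right)-y\left(H_u't^cq+H_d'b^cq\right),\qquad
 \mu=\frac{\zeta\Lambda}{\sqrt{c_Hc'}},\quad y=\frac{1}{c_q\sqrt{c'}} .
 \label{eq:Wcan}
\end{equation}
This establishes Eq.~\eqref{eq:main}. The factor $\zeta$ has canceled in $y$,
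which only runs logarithmically below $\Lambda'$. We can therefore make the
Higgs multiplets arbitrarily light compared with the resonances without a
power suppression of the top Yukawa coupling. For example, three sites with
$\Lambda'/\Lambda=10^{-8}$ give a suppression factor of about $10^{-4}$.

\section{Electroweak symmetry breaking}
\label{sec:ewsb}

We break SUSY by soft masses $\hat m_q^2$, $\hat m_t^2$, $\hat m_b^2$ of order
$\mu^2$ for the squarks at the first site. They are specified at a scale above
$\Lambda$ where the theory in Table~\ref{tab:model} is weakly coupled. We
encode them in wave function factors with
$\ln Z_\psi=-\theta^2\bar\theta^2\hat m_\psi^2$.

The quarks do not appear in Eq.~\eqref{eq:W}, so rescaling them affects only
the gauge coupling of the first site, through the anomaly. This is the only
strong site with a one-loop beta function. Up to the UV anomalous dimensions,
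the rescaling therefore shifts the whole renormalization group trajectory
along the energy axis. Following Ref.~\cite{LR}, we make the shift exact by
including in the UV soft masses the loop-suppressed terms proportional to
those anomalous dimensions. The dynamical scale becomes the real
superfield~\cite{AR}
\begin{equation}
 \Lambda^8=|\Lambda_h^4|^2Z_q^2Z_tZ_b,\qquad
 \ln\Lambda\big|_{\theta^2\bar\theta^2}=-\frac{m_0^2}{2},\qquad
 m_0^2\equiv\frac{2\hat m_q^2+\hat m_t^2+\hat m_b^2}{4},
\end{equation}
where $\Lambda_h$ is the holomorphic scale. It follows that
$\ln\zeta|_{\theta^2\bar\theta^2}=(1-\eta/2)m_0^2$.

Under rescalings of the quarks, $H$ transforms like $uq$, $H'$ transforms
oppositely, and $\Lambda_h^4H_u'H_d'$ is invariant. Together with $R_0$ and
$SU(2)_L\times SU(2)_R$, this fixes the quadratic K\"ahler potential:
\begin{align}
 K={}&\frac{c_HZ_q}{\Lambda^2}\left(Z_t|H_d|^2+Z_b|H_u|^2\right)
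 +c_q\zeta\left(Z_q|q|^2+Z_t|t^c|^2+Z_b|b^c|^2\right)\nonumber\\
 &+\frac{c'}{\zeta^2}\left[\frac{|H_u'|^2}{Z_qZ_t}+\frac{|H_d'|^2}{Z_qZ_b}
 +\left(\kappa\,\frac{\Lambda_h^4}{\Lambda^4}H_u'H_d'+{\rm h.c.}\right)\right].
\end{align}
Here $\kappa$ is one more unknown constant, and we choose phases so that the
coefficient of $H_u'H_d'$ is real and non-negative. Terms with more fields or
with supercovariant derivatives are suppressed by powers of $\Lambda'$. Each
soft mass is minus the $\theta^2\bar\theta^2$ component of the logarithm of a
kinetic coefficient, so the constants $c$ drop out:
\begin{align}
 m_\psi^2&=\hat m_\psi^2-\left(1-\tfrac\eta2\right)m_0^2
 \qquad(\psi=q,t,b),\nonumber\\
 m_{H_d}^2&=\hat m_q^2+\hat m_t^2-m_0^2,\qquad
 m_{H_u'}^2=-\hat m_q^2-\hat m_t^2+(2-\eta)m_0^2 .
 \label{eq:soft}
\end{align}
For $H_u$ and $H_d'$ one replaces $\hat m_t^2$ by $\hat m_b^2$. The last term
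in $K$ gives $V\ni-B(H_u'H_d'+{\rm h.c.})$ with $B=\kappa\eta m_0^2$.

At an energy $E<\Lambda'$ the Yukawa interaction makes the $c$'s functions of
$E/\Lambda'$. Since $\ln\Lambda'|_{\theta^2\bar\theta^2}=\eta m_0^2/2$, this
adds $-\gamma(E)\,\eta m_0^2$ to the soft mass of a field with anomalous
dimension $\gamma(E)=O(y^2(E)/16\pi^2)$. There is no large logarithm, and the
correction is an ordinary small loop effect at $E\sim\mu$.

The signs in Eq.~\eqref{eq:soft} are the desired ones. Take
$\hat m_q^2=m_0^2>0$ and $\hat m_{t,b}^2=m_0^2\pm\delta$, with
$0<\delta<\eta m_0^2/6$. Then
\begin{equation}
 m_q^2=\frac\eta2m_0^2,\qquad m_{t,b}^2=\frac\eta2m_0^2\pm\delta,\qquad
 m_{H_{d,u}}^2=m_0^2\pm\delta,\qquad m_{H'_{u,d}}^2=-\eta m_0^2\mp\delta .
\end{equation}
The squarks and $H$ have soft masses squared larger than $2\delta$, and only
$H'$ has negative ones. This relies on $\eta>0$, which we derived in
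Eq.~\eqref{eq:signs}. We give the elementary squarks and sleptons soft masses
squared larger than $2\delta$ as well, and denote all scalars other than $H'$
by $\varphi$.

With $A=\mu^2-\eta m_0^2$, the tree level potential of the low energy theory
is
\begin{equation}
 V=(A-\delta)|H_u'|^2+(A+\delta)|H_d'|^2-B(H_u'H_d'+{\rm h.c.})
 +\sum m_\varphi^2|\varphi|^2+V_F+V_D .
\end{equation}
The remaining $F$-terms $V_F$ are non-negative and vanish at $\varphi=0$.
Consider the range
\begin{equation}
 B<\mu^2-\eta m_0^2<\sqrt{B^2+\delta^2}.
 \label{eq:window}
\end{equation}
It is non-empty for every $\kappa$, and it can be reached for any values of
the $c$'s by choosing $v$. We now show that in this range the global minimum
of $V$ breaks $SU(2)_L\times U(1)_Y$ to electromagnetism and preserves color.

Define $s=\sqrt{A^2-B^2}$, so that $0<s<\delta$, and
$w=4(\delta-s)/(g_L^2+g_Y^2)$. Dropping the color $D$-term,
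$V_D\geq(g_L^2d_L^2+g_Y^2d_Y^2)/8$. Here $d_L$ is the length of the vector
$\sum\phi^\dagger\vec\sigma\phi$ and $d_Y=\sum2Y|\phi|^2$, with sums over all
scalars $\phi$. By the triangle inequality and $|Y|\leq1$, both are at least
$|H_u'|^2-|H_d'|^2-2\sum|\varphi|^2$. Using $d^2\geq2wd-w^2$ and
$|H_u'H_d'|\leq|H_u'||H_d'|$, we obtain
\begin{equation}
 V\geq\left(\sqrt{A-s}\,|H_u'|-\sqrt{A+s}\,|H_d'|\right)^2
 +\sum\left[m_\varphi^2-2(\delta-s)\right]|\varphi|^2-\frac{(\delta-s)w}{2}.
\end{equation}
The first two terms are non-negative. The value $-(\delta-s)w/2$ is attained
at $\varphi=0$ with neutral VEVs that make the square vanish and satisfy
$|H_u'|^2-|H_d'|^2=w$. This is the global minimum, and it has
\begin{equation}
 \tan\beta\equiv\frac{\langle H_u'\rangle}{\langle H_d'\rangle}
 =\sqrt{\frac{A+s}{A-s}},\qquad m_Z^2=2A\left(\frac{\delta}{s}-1\right).
\end{equation}
At any fixed point in the range \eqref{eq:window}, the VEVs are proportional
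to $\mu$. The higher order terms in $K$ are therefore negligible as
$\mu/\Lambda'\to0$. This limit does not exist in the two-site model.

\section{Fermion masses and phenomenology}
\label{sec:pheno}

The top quark obtains the mass $y\langle H_u'\rangle$ directly from
Eq.~\eqref{eq:Wcan}. This differs from Ref.~\cite{KN}, where the VEV is mostly
in $H$ and the top mass is proportional to the coupling that keeps the Higgs
light.

The top and bottom Yukawa couplings are equal at $\Lambda'$, so the bottom
mass calls for a large $\tan\beta$. For $N=3$ one can use the mixing mechanism
of Ref.~\cite{KN} instead. The composite quarks have dimension $1.92$. If the
vector-like quarks at the last site are light and the last hopping term in
Eq.~\eqref{eq:hop} has a small coefficient, that term is a nearly marginal
perturbation. It mixes elementary and composite quarks below $\Lambda'$. The
Yukawa couplings become $y\epsilon_q\epsilon_t$ and $y\epsilon_q\epsilon_b$,
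where $\epsilon_\psi\leq1$ is the composite component of each light quark. The
squark masses then also depend on the elementary soft terms.

The resonances decouple from electroweak precision observables and Higgs
couplings as $1/\Lambda'^2$, and $\Lambda'$ is no longer tied to the TeV
scale. A long conformal range is compatible with a weakly coupled $SU(3)_N$.
Including the four light flavors, its beta function coefficient in this range
is $5-6\Delta$, which is $-0.03$ for three sites.

At the scale $\mu$ the model predicts four Higgs doublets, with two degenerate
Dirac pairs of Higgsino doublets. For any choice of the $\hat m_\psi^2$,
Eq.~\eqref{eq:soft} implies
\begin{equation}
 m_{H_u'}^2+m_{H_d'}^2=-\eta\left(m_{H_u}^2+m_{H_d}^2\right).
\end{equation}
Up to the Standard Model loop corrections that we have neglected, the Higgs
soft masses thus measure the number of sites.

We have not predicted the masses of the top quark and the Higgs boson. The
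value of $y$ at $\Lambda'$ is unknown. The tree level quartic coupling is that
of the minimal supersymmetric model, so a Higgs mass of 125~GeV requires heavy
stops~\cite{Slavich}. One must then tune $\mu$ close to the upper end of
Eq.~\eqref{eq:window}, and we make no claim to solve the little hierarchy
problem. A complete model also needs gaugino masses and light fermion masses.
The operators proposed for the latter in Ref.~\cite{KN} couple to $H$. They
are not suppressed by the conformal running, since $D(H)=1$, but they require
a VEV for $H$ and hence some breaking of $R_0$. We have not analyzed these
additions.

\section{Discussion}

The emergence of Higgs fields from a latticized QCD persists for every number
of sites, and the two-site model turns out to be the exceptional case. With
three or more sites, one bidoublet separates from the strong dynamics, and
electroweak symmetry breaking can be derived in an expansion in
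$\mu/\Lambda'$. The number of light doublets does not grow with the lattice,
although the Higgs tower does.

The result also supplies a gauge theory origin for the supersymmetric NJL
model. If the kinetic term of $H'$ is dropped in Eq.~\eqref{eq:Wcan}, $H'$
imposes $H=y\,uq/\mu$. The kinetic term of $H$ then becomes a four-superfield
interaction with $G=y^2/\mu^2$. The large value of $G\Lambda'^2$ that is an
input in Refs.~\cite{SNJL,CLB} follows here from $D(H')>2$.

For a long lattice, Eq.~\eqref{eq:main} approaches the seesaw form
$\mu\propto\Lambda'^2/\Lambda$. With the identifications $\Lambda\sim1/R_5$
and $\Lambda'\sim1/R_6$ proposed in Ref.~\cite{KN}, this would read
$\mu\propto R_5/R_6^2$. We have taken the IR limit at fixed $N$ and do not
control the $N$ dependence of the prefactor, so this continuum statement is
only a conjecture. It would be interesting to derive it from a boundary
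condition of the (2,0) theory.

\end{document}
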